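\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\T}{{\bf T}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\res}[2]{\Res\begin{bmatrix}#1\\ #2\end{bmatrix}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.}\ }
{$\quad\diamondsuit$\par\medskip}

\begin{document}
\title{On a mean value proof of the\\ generalized Jacobi Residue Formula
\footnote{AMS classification number: 32A27.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using only the mean value inequality and the basic rules of residue
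calculus, we give short proofs of the affine and toric vanishing theorems
of Vidras and Yger, which extend Jacobi's formula to systems with zeroes at
infinity.
\end{abstract}

\section{Introduction}

If $P$ and $Q$ are polynomials in one variable and $\deg Q<\deg P-1$, then
the residues of $Q\,d\zeta/P$ add up to zero, because the integral of this
form over a large circle is small. We show in this note that an estimate of
the same kind works in several variables, even for systems with zeroes at
infinity, once the contour integral is replaced by a volume integral.

Let $f=(f_1,\dots,f_n)$ and $q$ be holomorphic near $\alpha\in\C^n$, and
let $\alpha$ be an isolated zero of $f$. Write
$d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_n$. The local residue is
\[
\Res_\alpha\Big[\frac{q\,d\zeta}{f_1\cdots f_n}\Big]
=\frac1{(2\pi i)^n}\int_\Gamma\frac{q\,d\zeta}{f_1\cdots f_n},
\]
where $\Gamma$ is the small cycle
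$\{|f_1|=\epsilon_1,\dots,|f_n|=\epsilon_n\}$ near $\alpha$, oriented by
$d\arg f_1\wedge\dots\wedge d\arg f_n$. When $f$ has finitely many zeroes in
an open set $U$, we put
\[
\res{q\,d\zeta}{f}_U
=\sum_{\alpha\in U,\ f(\alpha)=0}
\Res_\alpha\Big[\frac{q\,d\zeta}{f_1\cdots f_n}\Big].
\]
On the torus $\T^n=(\C^*)^n$ we also use the form
$\omega=d\zeta/(\zeta_1\cdots\zeta_n)$.

Jacobi's formula \cite{J}, \cite[Chapter 5]{GH} concerns polynomials
$P_1,\dots,P_n$ with no common zero at infinity in $\PP^n$. It says that the
total residue of $Q\,d\zeta/(P_1\cdots P_n)$ vanishes if
$\deg Q<\sum_j\deg P_j-n$. Khovanskii \cite{Kh} found the analogue for
Laurent polynomials which are nondegenerate with respect to their Newton
polyhedra. Versions that allow zeroes at infinity were obtained by Berenstein
and Yger \cite{BY} and by P\l oski \cite{P}, among others. Vidras and Yger
\cite{VY} then showed that the degrees, or the Newton polyhedra, can simply be
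replaced by the data of a lower bound at infinity. Their two theorems are
the following.

\begin{theorem}\label{affine}
Let $P=(P_1,\dots,P_n):\C^n\to\C^n$ be a polynomial map. Assume that for some
real numbers $\delta_1,\dots,\delta_n$ and some $c,R>0$,
\begin{equation}\label{hypA}
\sum_{j=1}^n\frac{|P_j(\zeta)|}{(1+\|\zeta\|^2)^{\delta_j/2}}\ge c
\qquad\text{whenever }\|\zeta\|\ge R .
\end{equation}
If $Q$ is a polynomial with $\deg Q<\delta_1+\dots+\delta_n-n$, then
\[
\res{Q\,d\zeta}{P}_{\C^n}=0 .
\]
\end{theorem}

For a convex polytope $K\subset\R^n$, let
$H_K(x)=\max_{\xi\in K}\langle\xi,x\rangle$. For $\zeta\in\T^n$, let
$\Log\zeta=(\log|\zeta_1|,\dots,\log|\zeta_n|)$.

\begin{theorem}\label{toric}
Let $F=(F_1,\dots,F_n)$ be Laurent polynomials in $n$ variables. Let
$\delta_1,\dots,\delta_n$ be convex polytopes with vertices in $\Q^n$ whose
sum $\delta=\delta_1+\dots+\delta_n$ has dimension $n$. Assume that for some
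$c,R>0$,
\begin{equation}\label{hypT}
\sum_{j=1}^n|F_j(\zeta)|\,e^{-H_{\delta_j}(\Log\zeta)}\ge c
\qquad\text{whenever }\|\Log\zeta\|\ge R .
\end{equation}
If $Q$ is a Laurent polynomial with support in the interior of $\delta$, then
\[
\res{Q\,\omega}{F}_{\T^n}=0 .
\]
\end{theorem}

In both cases the zero set is a compact analytic subset of an open set in
$\C^n$, so it is finite. Theorem 1.1 of \cite{VY} is stated for rational
$0<\delta_j\le\deg P_j$ and $\deg Q\le\sum_j\delta_j-n-1$. Theorem 1.2 of
\cite{VY} also asks that $\delta_j$ lie in the Newton polyhedron of $F_j$. We
omit these restrictions because they play no part below. Our contribution is
the proof, not the statements.

The proof in \cite{VY} extends a Bochner--Martinelli form to a projective or
toric compactification. It then studies a meromorphic family of currents at
infinity by means of a resolution of singularities followed by toroidal
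modifications. Berenstein, Vidras and Yger \cite{BVY} carried Theorem
\ref{affine} over to affine varieties, again with residue currents. Ein and
Lazarsfeld \cite{EL} gave a short approach to the closely related
Cayley--Bacharach theorems with excess vanishing: they apply the theorem of
Griffiths and Harris on a log resolution. A converse to Khovanskii's theorem
was recently proved by D'Andrea and Dickenstein \cite{DD}.

The argument given here uses no resolution of singularities, no currents and
no toric varieties. It also uses no global residue theorem, so the formulas of
Jacobi and Khovanskii are not assumed. The main tool is one inequality, Lemma
\ref{key}, which bounds a total residue by the $L^2$ norm of its numerator.
Theorem \ref{affine} follows by applying it in large balls. Theorem
\ref{toric} follows by applying it to $n$ suitable combinations of the $F_j$.

We have not found this argument in the literature, but its ingredients have a
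history. The square integrability of the trace of a square integrable form of
top degree is used by Griffiths \cite{G} in his treatment of Abel's theorem.
Lemma \ref{key} comes from keeping track of the constant in that fact. Passing
from many functions to $n$ linear combinations of the same size is Noether
normalization, as in the reductions of Northcott and Rees \cite{NR}. Replacing
a system by a better one through the transformation law is a standard device
in the work of Berenstein and Yger. The reduction to lattice polytopes is
taken from \cite{VY}.

Section 2 contains the two lemmas, section 3 the proofs of the theorems, and
section 4 two quick applications.

\section{An $L^2$ estimate for sums of residues}

We use three textbook properties of the local residue
\cite[Chapter 5, \S1]{GH}, \cite{T}. Here $J_f$ is the Jacobian determinant
of $f$.

\begin{itemize}
\item[(R1)] At a zero $\alpha$ of $f$ with $J_f(\alpha)\ne0$, the residue
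equals $q(\alpha)/J_f(\alpha)$.

\item[(R2)] Let $B$ be a small ball about an isolated zero of $f$. For $w$
near $0$, the sum of the residues of $q\,d\zeta/\prod_j(f_j-w_j)$ in $B$
equals $(2\pi i)^{-n}$ times the integral of this form over the fixed cycle
$\Gamma$. In particular, it is holomorphic in $w$.

\item[(R3)] (Transformation law.) Let $g=Af$, where $A$ is a holomorphic
$n\times n$ matrix and $g$ has finitely many zeroes in $U$. Then
\[
\res{q\,d\zeta}{f}_U=\res{q\det A\;d\zeta}{g}_U .
\]
\end{itemize}

\noindent
Property (R3) is usually stated at a zero of $f$. A zero of $g$ at which some
$f_j$ does not vanish contributes nothing to the right-hand side. Indeed,
Cramer's rule shows that $\det A$ lies in the local ideal $(g_1,\dots,g_n)$
at such a point, and the residue vanishes on this ideal.

We write $dV$ for Lebesgue measure on $\C^n$.

\begin{lemma}\label{key}
Let $U\subset\C^n$ be open, let $D\subset\C^n$ be an open polydisc centered at
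$0$, and let $f:U\to D$ be a proper holomorphic map. Suppose that $f^{-1}(w)$
has at most $N$ points for every regular value $w$. Then, for every
holomorphic function $q$ on $U$,
\begin{equation}\label{ineq}
\left|\,\res{q\,d\zeta}{f}_U\right|^2\le\frac{N}{\vol D}\int_U|q|^2\,dV .
\end{equation}
\end{lemma}

\begin{pf}
The fibers of $f$ are compact analytic sets, hence finite, so we may define
\[
\tau(w)=\res{q\,d\zeta}{f-w}_U,\qquad w\in D .
\]
Given $w_0\in D$, take small disjoint balls about the points of $f^{-1}(w_0)$.
Since $f$ is proper, they contain $f^{-1}(w)$ for all $w$ near $w_0$. Thus
$\tau$ is holomorphic in $D$, by (R2).

By Sard's theorem almost every $w$ is a regular value. For such $w$, (R1) and
the Cauchy--Schwarz inequality give
\[
|\tau(w)|^2\le N\sum_{f(\zeta)=w}\frac{|q(\zeta)|^2}{|J_f(\zeta)|^2}.
\]
The real Jacobian of $f$ is $|J_f|^2$. The mean value inequality for
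$|\tau|^2$ and the change of variables $w=f(\zeta)$ therefore yield
\[
\vol(D)\,|\tau(0)|^2\le\int_D|\tau|^2\,dV\le N\int_U|q|^2\,dV .
\]
This is (\ref{ineq}).
\end{pf}

No derivative of $f$ and no upper bound for $f$ appears in (\ref{ineq}). This
is why a lower bound at infinity will be enough. When the $f_j$ are given
polynomials or Laurent polynomials, one value of $N$ serves for all $U$ and
$D$. This follows from B\'ezout's bound on the number of isolated solutions of
$f=w$, after clearing denominators.

The second lemma is a form of Noether normalization. It is needed only in the
toric case.

\begin{lemma}\label{noether}
Let $\Phi:\T^n\to\C^L$ be a map whose components are Laurent polynomials.
There are a linear map $\ell:\C^L\to\C^n$ and a constant $C$ such that
\[
\|\Phi(\zeta)\|\le C\,\big(1+\|\ell(\Phi(\zeta))\|\big),\qquad\zeta\in\T^n .
\]
\end{lemma}

\begin{pf}
Let $Y\subset\PP^L$ be the Zariski closure of the set of points
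$[1:\Phi(\zeta)]$. It is irreducible, has dimension at most $n$, and is not
contained in $\{y_0=0\}$. Hence $Y\cap\{y_0=0\}$ has dimension at most $n-1$.
Cut this set successively by linear forms $\ell_1,\dots,\ell_n$ in
$y=(y_1,\dots,y_L)$, choosing each form so that it vanishes identically on no
component of what remains. Each cut lowers the dimension, so
$y_0,\ell_1,\dots,\ell_n$ have no common zero on $Y$. The continuous function
$(|y_0|+\|\ell(y)\|)/\|(y_0,y)\|$ thus has a positive minimum on the compact
set $Y$. Evaluating it at $[1:\Phi(\zeta)]$ gives the inequality.
\end{pf}

\section{Proof of the Vanishing Theorems}

Below, $C$ denotes positive constants which do not depend on $\zeta$ or on
$r$, and which may change from line to line.

\subsection{The case of the affine space $\C^n$}

\begin{pf}[Proof of Theorem \ref{affine}]
For $r\ge R$, put
\begin{align*}
D_r&=\Big\{w\in\C^n:\ |w_j|<\frac cn\,(1+r^2)^{\delta_j/2}
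\text{ for all }j\Big\},\\
U_r&=\{\zeta\in\C^n:\ \|\zeta\|<r,\ P(\zeta)\in D_r\}.
\end{align*}
By (\ref{hypA}), $U_r$ contains all the zeroes of $P$, and no point of the
sphere $\|\zeta\|=r$ is mapped into $D_r$. So the preimage in $U_r$ of a
compact set $K\subset D_r$ is the compact set
$\{\|\zeta\|\le r\}\cap P^{-1}(K)$. In other words, $P:U_r\to D_r$ is proper.
Lemma \ref{key} gives
\[
\left|\,\res{Q\,d\zeta}{P}_{\C^n}\right|^2
\le\frac{N}{\vol D_r}\int_{\|\zeta\|<r}|Q|^2\,dV
\le C\,r^{2(\deg Q+n-\delta_1-\dots-\delta_n)} .
\]
The exponent is negative, and we let $r\to\infty$.
\end{pf}

\subsection{The toric case}

Here $F$ need not be a proper map on $\T^n$, as the example $F_j=\zeta_j-1$
shows. We first replace it by a proper map and then argue as before.

\begin{pf}[Proof of Theorem \ref{toric}]
{\em Step 1. Reductions.} We may assume that the $\delta_j$ have their
vertices in $\Z^n$. Indeed, let $m\ge1$ be a common denominator of the
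coordinates of these vertices, and substitute $\zeta_k^m$ for each $\zeta_k$
in $F$ and in $Q$. The hypotheses then hold with the polytopes $m\delta_j$.
The substitution is an unramified covering of $\T^n$ of degree $m^n$ which
pulls $\omega$ back to $m^n\omega$. Local residues are invariant under local
biholomorphisms, so the total residue is unchanged.

By linearity we may also assume that $Q=\zeta^\beta$, where $\beta\in\Z^n$ is
an interior point of $\delta$. Write $x=\Log\zeta$. For some $\epsilon>0$ we
then have
\begin{equation}\label{h}
h(x):=H_\delta(x)-\langle\beta,x\rangle\ge\epsilon\|x\|,\qquad x\in\R^n .
\end{equation}

\smallskip\noindent
{\em Step 2. A proper map.} Let $S_j$ be the set of vertices of
$\sum_{k\ne j}\delta_k$ (so $S_1=\{0\}$ if $n=1$). Support functions add under
Minkowski sums, so
\begin{equation}\label{max}
\max_{v\in S_j}|\zeta^{v-\beta}|=e^{h(x)-H_{\delta_j}(x)} .
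\end{equation}
Let $\Phi$ be the map whose components are all the products
$\zeta^{v-\beta}F_j$, with $1\le j\le n$ and $v\in S_j$. By (\ref{max}) and
(\ref{hypT}), we have $\|\Phi(\zeta)\|\ge(c/n)\,e^{h(x)}$ when $\|x\|\ge R$.
Put $G=\ell\circ\Phi$, with $\ell$ as in Lemma \ref{noether}. Since $h$ is
bounded on $\{\|x\|\le R\}$, we obtain
\begin{equation}\label{proper}
e^{h(x)}\le C\,\big(1+\|G(\zeta)\|\big),\qquad\zeta\in\T^n .
\end{equation}
By (\ref{h}) and (\ref{proper}), the map $G:\T^n\to\C^n$ is proper. In
particular it has finitely many zeroes.

By construction $G=AF$, where the entry $A_{ij}$ is a linear combination of
the monomials $\zeta^{v-\beta}$, $v\in S_j$. Each term of $\det A$ contains one
entry from each column, so (\ref{max}) gives
\begin{equation}\label{det}
|\zeta^\beta\det A|\le C\,e^{\langle\beta,x\rangle+nh(x)-H_\delta(x)}
=C\,e^{(n-1)h(x)} .
\end{equation}

\smallskip\noindent
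{\em Step 3. The estimate.} For $r\ge2$, let
$D_r=\{w:|w_j|<r\text{ for all }j\}$ and $U_r=G^{-1}(D_r)$. Then
$G:U_r\to D_r$ is proper, and $U_r$ contains all the zeroes of $G$. On $U_r$ we
have $e^{h(x)}\le Cr$ by (\ref{proper}). Hence, by (\ref{h}) and (\ref{det}),
\[
\|x\|\le C\log r\quad\text{and}\quad|\zeta^\beta\det A|\le C\,r^{n-1}
\qquad\text{on }U_r .
\]
In the coordinates $\zeta_k=e^{x_k+i\theta_k}$, the measure
$dV/|\zeta_1\cdots\zeta_n|^2$ is $dx\,d\theta$. It therefore gives $U_r$ a mass
of at most $C(\log r)^n$. Now (R3) and Lemma \ref{key} give
\begin{align*}
\left|\,\res{\zeta^\beta\,\omega}{F}_{\T^n}\right|^2
=\left|\,\res{\zeta^\beta\det A\;\omega}{G}_{U_r}\right|^2
&\le\frac{N}{(\pi r^2)^n}\int_{U_r}
\frac{|\zeta^\beta\det A|^2}{|\zeta_1\cdots\zeta_n|^2}\,dV\\
&\le C\,\frac{(\log r)^n}{r^2}.
\end{align*}
We let $r\to\infty$.
\end{pf}

\section{Some applications}

We first recover the Cayley--Bacharach statements of \cite[\S4]{VY}.

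\begin{corollary}
In the setting of Theorem \ref{affine} (resp.\ Theorem \ref{toric}), suppose
that all zeroes of $P$ in $\C^n$ (resp.\ of $F$ in $\T^n$) are simple. If $Q$
is as in the theorem and vanishes at all of these zeroes except possibly one,
then it vanishes at all of them.
\end{corollary}

\begin{pf}
By (R1), the total residue is a nonzero multiple of the value of $Q$ at the
remaining zero.
\end{pf}

Vidras and Yger point out that their theorems are closely tied to the
Brian\c con--Skoda theorem \cite{BS}, whose connection with duality and
residues goes back to Lipman and Teissier \cite{LT}. The connection is visible
in Lemma \ref{key}. With shrinking polydiscs in place of growing ones, the
lemma gives the following case of that theorem.

\begin{corollary}
Let $f_1,\dots,f_n,u$ be germs of holomorphic functions at $0\in\C^n$. Suppose
that $0$ is an isolated zero of $f$ and that $|u|\le C\|f\|^n$ near $0$. Then
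$u\in(f_1,\dots,f_n)$.
\end{corollary}

\begin{pf}
Fix a germ $g$ and a small ball $B$ about $0$. Let $D_r$ be the polydisc with
all radii equal to $r$, and let $U_r=B\cap f^{-1}(D_r)$. For small $r$, the map
$f:U_r\to D_r$ is proper, and its degree $N$ is the multiplicity of $f$ at $0$.
Since $|ug|\le Cr^n$ on $U_r$, Lemma \ref{key} gives
\[
\Big|\Res_0\Big[\frac{ug\,d\zeta}{f_1\cdots f_n}\Big]\Big|^2\le C\vol(U_r).
\]
The right-hand side tends to $0$ with $r$, so this residue vanishes for every
$g$. By the local duality theorem \cite[Chapter 5, \S1]{GH}, that is equivalent
to $u\in(f_1,\dots,f_n)$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BVY} C. A. Berenstein, A. Vidras, A. Yger, Analytic residues along
algebraic cycles, J. Complexity 21 (2005), 5--42; arXiv:math/0111250.

\bibitem{BY} C. A. Berenstein, A. Yger, Une formule de Jacobi et ses
cons\'equences, Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991).

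\bibitem{BS} J. Brian\c con, H. Skoda, Sur la cl\^oture int\'egrale d'un
id\'eal de germes de fonctions holomorphes en un point de $\C^n$, C. R. Acad.
Sci. Paris 278 (1974), 949--951.

\bibitem{DD} C. D'Andrea, A. Dickenstein, Toric Euler--Jacobi vanishing theorem
and zeros at infinity, arXiv:2601.13977.

\bibitem{EL} L. Ein, R. Lazarsfeld, Cayley--Bacharach theorems with excess
vanishing, arXiv:1909.08493.

\bibitem{G} P. Griffiths, Variations on a theorem of Abel, Invent. Math. 35
(1976), 321--390.

\bibitem{GH} P. Griffiths, J. Harris, Principles of algebraic geometry, Wiley,
New York, 1978.

\bibitem{J} C. G. J. Jacobi, Theoremata nova algebraica circa systema duarum
aequationum inter duas variabiles propositarum, J. Reine Angew. Math. 14
(1835), 281--288.

\bibitem{Kh} A. Khovanskii, Newton polyhedra and the Euler--Jacobi formula,
Russian Math. Surveys 33 (1978), 237--238.

\bibitem{LT} J. Lipman, B. Teissier, Pseudo-rational local rings and a theorem
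of Brian\c con--Skoda about integral closures of ideals, Michigan Math. J. 28
(1981), 97--116.

\bibitem{NR} D. G. Northcott, D. Rees, Reductions of ideals in local rings,
Proc. Cambridge Philos. Soc. 50 (1954), 145--158.

\bibitem{P} A. P\l oski, The Noether exponent and Jacobi formula,
arXiv:alg-geom/9305006.

\bibitem{T} A. Tsikh, Multidimensional residues and their applications, Transl.
Math. Monographs 103, Amer. Math. Soc., 1992.

\bibitem{VY} A. Vidras, A. Yger, On some generalizations of Jacobi's residue
formula, Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 131--157;
arXiv:math/9905044. Numbering refers to the arXiv version.

\end{thebibliography}
\end{document}
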